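\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand\CA{\mathcal{A}}
\newcommand\Bb{\mathcal{B}}
\newcommand\Cc{\mathcal{C}}
\newcommand\Dd{\mathcal{D}}
\newcommand\Ee{\mathcal{E}}
\newcommand\Mm{\mathcal{M}}
\newcommand\Oo{\mathcal{O}}
\newcommand\Rr{\mathcal{R}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}

\newtheorem{theorem}{\textsc{Theorem}}
\newtheorem{lemma}{\textsc{Lemma}}[section]
\newtheorem{proposition}[lemma]{\textsc{Proposition}}

\title{Disjoint chains in the divisor graph: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In the divisor graph, two positive integers $a$ and $b$ are joined when one of
them divides the other; we then write $a\,\Rr_f\,b$. The integers up to $x$
carry a second, larger graph, in which $a\,\Rr_g^x\,b$ means that the least
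common multiple $[a,b]$ is at most $x$. For either relation, a \emph{chain} is
a sequence $\Cc=a_1-a_2-\cdots-a_\ell$ of distinct integers in $[1,x]$, each
related to the next. Its length is $\ell(\Cc)=\ell$. Let $f(x)$ and $g(x)$ be
the greatest lengths of chains for $\Rr_f$ and for $\Rr_g^x$. We put
$\log^+s=\max(1,\log s)$. All implied constants are absolute.

The length of a single chain was studied by Pomerance \cite{Pom}, Pollington
\cite{Pol} and Tenenbaum \cite{Ten}. Saias \cite{Sai2} found its order of
magnitude,
\begin{equation}\label{one}
f(x)\asymp g(x)\asymp x/\log x\qquad(x\ge2),
\end{equation}
and explicit constants in the lower bound are given in \cite{Sai5} and
\cite{Wei4}.

Erd\H{o}s asked what can be covered by several chains. Let $F(x,y)$ be the
largest number of integers in $[1,x]$ covered by at most $y$ pairwise disjoint
chains for $\Rr_f$, and let $G(x,y)$ be the same quantity for $\Rr_g^x$. (For
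an integer $y\le x$ one may equally ask for exactly $y$ chains, by cutting
chains or adding singletons.) The answer is the main theorem of \cite{Sai6}.

\begin{theorem}[Saias]
There are constants $K>c>0$ such that, whenever $x\ge y\ge1$,
\[
c\,\frac{x}{\log^+(x/y)}\le F(x,y)\le G(x,y)\le K\frac{x}{\log^+(x/y)}.
\]
\end{theorem}

Its companion prescribes the length of the chains rather than their number.
Let $R(x,z)$ and $T(x,z)$ be the largest numbers of integers in $[1,x]$ covered
by disjoint chains of length exactly $z$, for $\Rr_f$ and $\Rr_g^x$
respectively.

\begin{theorem}[Saias]
There are constants $K>c>0$ such that, for all integers $x$ and $z$ with
$1\le z\le f(x)$,
\[
c\,\frac{x}{\log^+z}\le R(x,z)\le T(x,z)\le K\frac{x}{\log^+z}.
\]
\end{theorem}

The proof in \cite{Sai6} solves two functional inequalities by induction. It
needs the estimates of \cite{Sai2} for integers with dense divisors, a
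reworking of the proof of the upper bound in \eqref{one}, a delicate convexity
inequality, and a long chain lying inside the Schinzel--Szekeres set, whose
construction takes up much of \cite{Sai5}.

We prove both theorems without these ingredients. We do not assume \eqref{one},
which is recovered as the case $y=1$. The only arithmetic results quoted are
the textbook estimates \eqref{cheb}--\eqref{sieve} below. Three changes make
this possible.

First, we enlarge the Schinzel--Szekeres set by replacing the condition
$P^-(b)>x/b$, where $P^-(b)$ is the least prime factor of $b$, with
$P^-(b)>(x/b)(\log^+(x/b))^3$. The trivial bound for the length of each piece
of a chain outside the enlarged set is then sufficient. Cutting chains into
such pieces is the method of \cite{Sai2,Sai6}. A logarithmic margin already
occurs in Tenenbaum's upper bound \cite{Ten}, where it is a fixed power of
$\log x$. Letting it depend on $x/b$ avoids the loss of a factor $\log\log x$.

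Secondly, we count the enlarged set by a short stopping time argument.

Thirdly, we obtain the lower bound in one step, by multiplying long chains by
integers free of small prime factors. The long chains themselves come from
Lemmas \ref{parity} and \ref{chain}. These two lemmas are due to Saias
\cite{Sai6,Sai5}, the second building on \cite{Ten}, and we prove them in full.

\section{The Schinzel--Szekeres sets and a variant}

The letters $p$ and $q$ denote primes. We write $P(n)$ and $P^-(n)$ for the
largest and the least prime factor of $n$, with $P(1)=1$ and $P^-(1)=\infty$.
We use the estimates of Chebyshev and Mertens and the order of magnitude of the
number of integers free of small primes (see Chapters I.1 and III.6 of
\cite{TenBook}):
\begin{gather}
\pi(x)-\pi(x/2)\gg x/\log x\qquad(x\ge2),\label{cheb}\\
\sum_{p\le v}\frac{\log p}{p-1}=\log v+O(1),\qquad
\prod_{p<v}\Big(1-\frac1p\Big)\asymp\frac1{\log v}\qquad(v\ge2),\label{mert}\\
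\Phi(u,v):=|\{m\le u:P^-(m)\ge v\}|\asymp\frac{u}{\log v}
\qquad(2\le v\le\sqrt u).\label{sieve}
\end{gather}

The set $\CA(x)$ of Schinzel and Szekeres \cite{SchSze} consists of $1$ and of
the integers $p_1\cdots p_k$, with $p_1\ge\cdots\ge p_k$, such that
$p_1\cdots p_{j-1}p_j^2\le x$ for every $j\le k$. We bound its size from below
by the parity argument of \cite[Lemma 2.5]{Sai6}.

\begin{lemma}\label{parity}
For $x\ge2$ we have $|\CA(x)|\ge\pi(x)-\pi(x/2)-1$.
\end{lemma}

\begin{proof}
To each $n\le x$ outside $\CA(x)$, attach the shortest initial product
$b=p_1\cdots p_j$ of its decreasing factorization for which $bp_j>x$. Let
$\Bb(x)$ be the set of these products. If $b\in\Bb(x)$ and $m\le x/b$, then
$m<P^-(b)$, so the decreasing factorization of $bm$ begins with that of $b$.
Thus $bm\notin\CA(x)$, and $b$ is the product attached to $bm$. The integers in
$[1,x]$ are therefore partitioned into $\CA(x)$ and the sets of multiples of
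the various $b\in\Bb(x)$.

For a set of integers, call \emph{excess} its number of elements in $(x/2,x]$
minus its number of elements in $[1,x/2]$. The whole interval has excess at
most $1$. The set $\CA(x)$ lies in $[1,x/2]$, so its excess is $-|\CA(x)|$. The
multiples of $b$ have excess $\lfloor x/b\rfloor-2\lfloor x/(2b)\rfloor\ge0$.
Each prime in $(x/2,x]$ belongs to $\Bb(x)$ and gives excess $1$. Summing over
the partition proves the lemma.
\end{proof}

For the upper bound we use the increasing function
\[
\theta(s)=s(\log^+s)^3\qquad(s\ge1),
\]
which satisfies $s\le\theta(s)\le s^3$. For $w\ge1$ put
\begin{align*}
\Bb^*(x,w)&=\{2\le b\le x:\ x/b\le w,\ \ P^-(b)>\theta(x/b)\},\\
\CA^*(x,w)&=\{n\le x:\ \text{no element of $\Bb^*(x,w)$ divides $n$}\}.
\end{align*}
We shall sort the elements of $\CA^*(x,w)$ by their small prime factors. For
$e\le t\le w$, let $\Dd(t,w)$ be the set of products $d=q_1\cdots q_j$, now in
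increasing order $q_1\le\cdots\le q_j$, such that $td/q_j\le w<td$ and
\begin{equation}\label{test}
q_i\le\theta(tq_1\cdots q_{i-1})
\end{equation}
for $1\le i\le j$.

\begin{lemma}\label{walk}
For $e\le t\le w$ we have
\[
\sum_{d\in\Dd(t,w)}\frac1{d\log P(d)}\ll\frac{\log t}{\log w}.
\]
\end{lemma}

\begin{proof}
Take independent random integers $\nu_p\ge0$ with $\PP(\nu_p\ge k)=p^{-k}$, so
that $\EE\,\nu_p=1/(p-1)$. Form the list $q_1\le q_2\le\cdots$ in which each
prime $p$ occurs $\nu_p$ times. It is almost surely infinite, since $\sum1/p$
diverges. Put $Y=tq_1\cdots q_{i-1}$, where $i$ is the first index at which
\eqref{test} fails, and $Y=\infty$ if it never fails. Note that $Y$ does not
depend on $w$.

We have $Y>w$ exactly when the list begins with the factorization of some
$d\in\Dd(t,w)$, and this $d$ is then unique. For a given $d$, this has
probability $d^{-1}\prod_{p<P(d)}(1-1/p)$. By \eqref{mert}, it is enough to
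prove
\begin{equation}\label{tail}
\PP(Y>w)\ll\frac{\log t}{\log w}.
\end{equation}

For integers $v\ge1$ put $X_v=t\prod_{p\le v}p^{\nu_p}$. Let $\sigma$ be the
least $v$ such that
\[
X_v>w\qquad\text{or}\qquad\theta(X_v)<v+1.
\]
Neither holds for $v=1$, so $\sigma\ge2$. By minimality,
\begin{equation}\label{alive}
X_{v-1}\le w\quad\text{and}\quad v\le\theta(X_{v-1})\qquad(2\le v\le\sigma).
\end{equation}
In particular $\sigma\le\theta(w)$, and every $q_i\le\sigma$ satisfies
\eqref{test}, so that $Y\ge X_\sigma$. The event $\sigma\ge p$ depends only on
the $\nu_q$ with $q<p$, and is thus independent of $\nu_p$. With \eqref{mert}
this gives
\[
\EE\log X_\sigma
=\log t+\sum_{p\le\theta(w)}\frac{\log p}{p-1}\,\PP(\sigma\ge p)
=\log t+\EE\log\sigma+O(1).
\]
In other words, $Q=X_\sigma/\sigma$ satisfies
\begin{equation}\label{wald}
\EE\log Q=\log t+O(1).
\end{equation}
We bound $Q$ from below in each of the two ways of stopping.

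Suppose that $X_\sigma>w$. Then $Y>w$. Since $X_\sigma>X_{\sigma-1}$, the
integer $\sigma$ is a prime with $\nu_\sigma\ge1$, and so $Q\ge X_{\sigma-1}$.
By \eqref{alive}, $w<Q\sigma\le Q\theta(Q)\le Q^4$. Hence
$\log Q\ge\frac14\log w$.

Suppose that $X_\sigma\le w$. Then $\theta(X_\sigma)<\sigma+1$, so the first
$q_i>\sigma$ violates \eqref{test}, and $Y=X_\sigma\le w$. By \eqref{alive},
$\sigma\le\theta(Y)=Y(\log Y)^3$. Hence $\log Q\ge-3\log\log Y$.

Inserting these bounds in \eqref{wald}, we find
\begin{equation}\label{boot}
\PP(Y>w)\log w\ll\log t+\EE\big(\mathbf 1_{Y\le w}\log\log Y\big).
\end{equation}
This has been proved for every $w\ge t$, and it is trivial for $e\le w<t$. We
use it twice. The last expectation is at most $\log\log w$, so the choice
$w=\exp(e^s)$ gives $\PP(\log\log Y>s)\ll(\log t+s)e^{-s}$ for $s\ge0$.
Therefore
\[
\EE\log\log Y=\int_0^\infty\PP(\log\log Y>s)\,ds\ll\log t.
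\]
With this bound, \eqref{boot} becomes \eqref{tail}.
\end{proof}

\noindent\textbf{Remark.} The $\nu_p$ form the usual Kubilius model, and
\eqref{wald} is Wald's identity, used as in the gambler's ruin problem. For
dense divisors and practical numbers, estimates of the type \eqref{tail} were
obtained by other methods by Saias \cite{Sai1}, Pollack and Thompson \cite{PT}
and Weingartner \cite{Wei2}. The difference between $\log n$ and a sum of terms
$(\log p)/(p-1)$, which drives our argument, appears in Weingartner's formulas
for the asymptotic constants \cite{Wei3}. He also removes a factor $\log\log$
by feeding a first bound back into an equation, in \cite{Wei1}.

\begin{lemma}\label{count}
For $1\le w\le x^{1/10}$ and $t\ge e$ we have
\[
\big|\CA^*(x,w)\cap(x/t,\,ex/t]\big|\ll\frac xt\cdot\frac{\log t}{\log^+w}.
\]
\end{lemma}

\begin{proof}
This is trivial if $t>w$, so let $t\le w$. Let $a=q_1\cdots q_k$, with
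$q_1\le\cdots\le q_k$, be one of the integers counted. As $ta>x\ge w$, there is
a least $j\ge1$ with $tq_1\cdots q_j>w$. For $i\le j$, the divisor
$b=q_i\cdots q_k$ of $a$ satisfies
\[
x/b<tq_1\cdots q_{i-1}\le w.
\]
Since $b\notin\Bb^*(x,w)$, we have $q_i=P^-(b)\le\theta(x/b)$, which implies
\eqref{test}. Thus $a=dm$ with $d=q_1\cdots q_j\in\Dd(t,w)$ and
$P^-(m)\ge P(d)$.

Every $d\in\Dd(t,w)$ has $P(d)\le\theta(w)\le w^3$, and so
$tdP(d)^2\le wP(d)^3\le x$. We may therefore apply \eqref{sieve}, and the
number of integers $a$ is at most
\[
\sum_{d\in\Dd(t,w)}\Phi\Big(\frac{ex}{td},P(d)\Big)
\ll\frac xt\sum_{d\in\Dd(t,w)}\frac1{d\log P(d)}.
\]
Lemma \ref{walk} completes the proof.
\end{proof}

\section{Components}

Fix $w\ge1$ and a chain $\Cc$ for $\Rr_g^x$. Adapting the terminology of
\cite{Sai2}, we call \emph{component} of $\Cc$ a maximal block of consecutive
terms lying outside $\CA^*(x,w)$.

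\begin{lemma}\label{comp}
Every component $\Oo$ has length at most $w$. If $\Oo$ immediately follows the
term $a$ of $\Cc$, then $\theta(\ell(\Oo))<x/a$.
\end{lemma}

\begin{proof}
If $b\nmid m$, then $[b,m]/m$ is a divisor of $b$ greater than $1$. Hence
\begin{equation}\label{exit}
b\nmid m\ \text{ and }\ [b,m]\le x\quad\Longrightarrow\quad P^-(b)\le x/m.
\end{equation}
Let $b$ be the least element of $\Bb^*(x,w)$ that divides some term of $\Oo$.
Suppose that $n$ and $n'$ are neighbours in $\Oo$ and that $b\mid n$. Choose
$b'\in\Bb^*(x,w)$ dividing $n'$. Then $[b,b']\le[n,n']\le x$ and
$P^-(b)>x/b\ge x/b'$. By \eqref{exit}, $b$ divides $b'$, and hence $n'$. It
follows that $b$ divides every term of $\Oo$, so $\ell(\Oo)\le x/b\le w$.

The term $a$ belongs to $\CA^*(x,w)$ and is next to a multiple of $b$. Thus
$b\nmid a$ and $[b,a]\le x$, and \eqref{exit} gives
$\theta(\ell(\Oo))\le\theta(x/b)<P^-(b)\le x/a$.
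\end{proof}

\section{Lower bound for $R(x,z)$}

In this section all chains are chains for $\Rr_f$.

\medskip
\noindent\textbf{a) One long chain}
\medskip

Put $\CA(x,v)=\{n\in\CA(x):P(n)\le v\}$. The following construction is that of
\cite[\S3]{Sai5}, itself a variant of Tenenbaum's \cite{Ten}. We have only
shortened its case analysis, by reversing a final segment (a P\'osa rotation).

\begin{lemma}\label{chain}
For $x\ge1$ and $v\ge2$, there is a chain that starts at $2$, ends at $1$,
contains $\CA(x,v)$, and consists of integers $n\le2x$ with $P(n)\le v$.
\end{lemma}

\begin{proof}
We use induction on $\lfloor x\rfloor$. If $x<4$, then $\CA(x)=\{1\}$ and the
chain with the two terms $2$ and $1$ will do. Let $x\ge4$, and let
$2=q_1<\cdots<q_k$ be the primes up to $\min(v,\sqrt x)$. Sorting by the
largest prime factor gives
\begin{equation}\label{buch}
\CA(x,v)=\{1\}\cup\bigcup_{i\le k}q_i\,\CA(x/q_i,q_i).
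\end{equation}
Let $\Cc_i$ be the chain from $2$ to $1$ supplied by the induction hypothesis
for $(x/q_i,q_i)$. For $i\ge2$ we make it end at $2q_{i-1}$ instead, as
follows. If $2q_{i-1}$ is absent, append it; note that $2q_{i-1}\le2x/q_i$. If
it is present, reverse the segment that runs from $2q_{i-1}$ to $1$. As $1$ is
related to every integer, we still have a chain, and it still starts at $2$.

Now read each $\Cc_i$ backwards and multiply it by $q_i$. We obtain a chain
$\Ee_i$ of integers $n\le2x$ with $P(n)=q_i$, so these chains are disjoint. The
chain $\Ee_i$ ends at $2q_i$. It starts at $2$ if $i=1$, and at $2q_{i-1}q_i$
if $i\ge2$. Hence $\Ee_1-\Ee_2-\cdots-\Ee_k-1$ is a chain, and by \eqref{buch}
it has the required properties.
\end{proof}

Lemmas \ref{chain} and \ref{parity} give $f(2x)\ge\pi(x)-\pi(x/2)-1$ for
$x\ge2$. By \eqref{cheb}, and since $f(x)\ge1$, we have
\begin{equation}\label{flow}
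f(x)\gg x/\log^+x\qquad(x\ge1).
\end{equation}

\medskip
\noindent\textbf{b) Many long chains}

\begin{proposition}\label{many}
There is a constant $z_0\ge3$ such that, for $z\ge z_0$ and $x\ge z^9$, one can
cover $\gg x/\log z$ integers of $[1,x]$ by disjoint chains of length at least
$z$.
\end{proposition}

\begin{proof}
Let $\Mm$ be the set of integers $m\in(x/z^3,x/z^2]$ with $P^-(m)\ge z^3$. For
each $m\in\Mm$, multiply by $m$ a longest chain of integers $\le x/m$. The
terms of the resulting chain have the form $mn$ with $n<z^3$. One recovers $m$
from $mn$ by deleting the prime factors less than $z^3$, so these chains are
disjoint. By \eqref{flow}, the chain attached to $m$ has length
\[
f(x/m)\gg\frac{x}{m\log z}\ge\frac{z^2}{\log z},
\]
and this length is at least $z$ if $z_0$ is large enough. It remains to check
that $\sum_{m\in\Mm}1/m\gg1$. As $x/z^3\ge z^6$, partial summation and
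\eqref{sieve} give
\[
\sum_{m\in\Mm}\frac1m
=\int_{x/z^3}^{x/z^2}\Phi(u,z^3)\,\frac{du}{u^2}+O\Big(\frac1{\log z}\Big).
\]
The integral is $\gg1$ by \eqref{sieve}, and it dominates the error term if
$z_0$ is large enough.
\end{proof}

\medskip
\noindent\textbf{c) Lower bound for $R(x,z)$}
\medskip

Let $z$ be an integer with $1\le z\le f(x)$, and put $Z=\max(z,z_0)$. We can
cover $\gg x/\log Z$ integers by disjoint chains of length at least $z$. If
$x\ge Z^9$, this follows from Proposition \ref{many}. If $x<Z^9$, one chain of
length $f(x)$ is enough, by \eqref{flow}. A chain of length $\ell\ge z$
contains $\lfloor\ell/z\rfloor$ disjoint chains of length $z$, and they cover
at least half of it. Hence
\begin{equation}\label{Rlow}
R(x,z)\gg x/\log^+z\qquad(1\le z\le f(x)).
\end{equation}

\section{Upper bound for $G(x,y)$}

\noindent\textbf{a) Reduction to a sum over $\CA^*(x,w)$}

\begin{proposition}\label{charge}
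For $x\ge y\ge1$ and $w\ge1$ we have
\[
G(x,y)\ll yw+\sum_{a\in\CA^*(x,w)}\frac{x/a}{(\log^+(x/a))^3}.
\]
\end{proposition}

\begin{proof}
Take at most $y$ disjoint chains for $\Rr_g^x$. By Lemma \ref{comp}, the
components that stand at the start of a chain contain at most $yw$ integers in
all. The remaining terms split into blocks, each made of one term
$a\in\CA^*(x,w)$ and of the component that follows it, if there is one. Since
the chains are disjoint, each $a$ occurs in at most one block.

Put $s=x/a$. By Lemma \ref{comp}, the length $\ell$ of a component following
$a$ satisfies $\ell(\log^+\ell)^3<s$. So either $\ell\le\sqrt s$ or
$\ell\le8s/(\log^+s)^3$. In all cases the block of $a$ has
$\ll s/(\log^+s)^3$ terms.
\end{proof}

\medskip
\noindent\textbf{b) Upper bound for $G(x,y)$}
\medskip

Choose $w=(x/y)^{1/10}$. Split the sum in Proposition \ref{charge} into the
ranges $x/e^k<a\le x/e^{k-1}$, $k\ge1$, and apply Lemma \ref{count} with
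$t=e^k$. For $x\ge y\ge1$ we obtain
\begin{equation}\label{Gup}
G(x,y)\ll\frac{x}{w^9}+\sum_{k\ge1}\frac{xk}{e^k\log^+w}\cdot\frac{e^k}{k^3}
\ll\frac{x}{\log^+(x/y)}.
\end{equation}

\section{End of the proof of Theorems 1 and 2}

Every chain in $[1,x]$ for $\Rr_f$ is a chain for $\Rr_g^x$, so $F\le G$ and
$R\le T$. A family of disjoint chains of length $z$ in $[1,x]$ has at most
$x/z$ members, so
\begin{equation}\label{link}
R(x,z)\le F(x,x/z)\qquad\text{and}\qquad T(x,z)\le G(x,x/z).
\end{equation}
Theorem 2 follows from \eqref{Rlow}, \eqref{link} and \eqref{Gup}.

The upper bound of Theorem 1 is \eqref{Gup}. For the lower bound, put
$z=\lceil x/y\rceil$, so that $\log^+z\asymp\log^+(x/y)$. If $z\le f(x)$, then
\eqref{link} and \eqref{Rlow} give $F(x,y)\ge R(x,z)\gg x/\log^+z$. If
$z>f(x)$, then \eqref{flow} shows first that $\log^+z\gg\log^+x$, and then that
$F(x,y)\ge f(x)\gg x/\log^+z$. This proves Theorem 1.\qed

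\end{document}
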